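\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\de}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ddbar}{i\partial\overline{\partial}}
\newcommand{\ve}{\varepsilon}
\newcommand{\un}{\underline}
\newcommand{\can}{\mathrm{can}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rk}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of smooth asymptotics]{A short proof of smooth asymptotics for collapsing Calabi-Yau metrics}
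\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hein and Tosatti that Ricci-flat K\"ahler metrics collapsing along a holomorphic fibration satisfy estimates of all orders away from the singular fibers, with constants determined by the constant in the $C^0$ estimate. We also obtain a complete expansion in even powers of the fiber diameter, with remainders controlled in every $C^k$ norm. No blowup argument or Liouville theorem is used. The main tool is a consequence of the weak Harnack inequality: a subsolution with fiberwise mean zero is as small as the right-hand side of its equation. We apply it first to the fiberwise volume ratio, and then to the base derivatives of the potential.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By Yau's theorem \cite{Ya}, every K\"ahler class on a compact K\"ahler manifold with vanishing real first Chern class contains exactly one Ricci-flat metric. If the manifold fibers over a base of lower dimension and the class approaches one pulled back from that base, then these metrics collapse. Hein and Tosatti \cite{HT3} proved that the collapse is smooth away from the singular fibers. They did so by constructing an asymptotic expansion one term at a time, through nested blowup arguments. The purpose of this paper is to give a direct proof. We establish the derivative estimates first, and the expansion then follows from a formal iteration.

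\subsection{Setup}\label{s:setup}

Let $(X,\omega_X)$ be a compact Ricci-flat K\"ahler manifold of dimension $m+n$, where $m,n\geq1$. Let $f:X\to Z$ be a surjective holomorphic map with connected fibers onto a compact, reduced, irreducible K\"ahler space $(Z,\omega_Z)$ of dimension $m$. Write $S\subset X$ for the preimage of the singular points of $Z$ and of the critical values of $f$, and $X_z=f^{-1}(z)$. For $t\geq0$, let $\omega_t$ be the Ricci-flat K\"ahler metric in the class of $f^*\omega_Z+e^{-t}\omega_X$.

Two further forms are associated with these data. The first is the canonical metric $\omega_\can=\omega_Z+\ddbar\psi_\infty$ of \cite{ST,To}. It is smooth and K\"ahler on $Z\setminus f(S)$, where it solves
\begin{equation}\label{e:can}
\omega_\can^m=c_\infty f_*(\omega_X^{m+n})
\end{equation}
for a constant $c_\infty>0$. The second is the semi-Ricci-flat form $\omega_F=\omega_X+\ddbar\chi$ on $X\setminus S$. Here $\chi$ is the smooth function for which $\omega_F|_{X_z}$ is a Ricci-flat K\"ahler metric and $\int_{X_z}\chi\,\omega_X^n=0$ for all $z\notin f(S)$.

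Like \cite{HT3}, we start from two results of Tosatti \cite{To}. On every compact subset of $X\setminus S$ there is a constant $\Lambda$ such that, for all $t\geq0$,
\begin{equation}\label{e:tos1}
\Lambda^{-1}(f^*\omega_Z+e^{-t}\omega_X)\leq\omega_t\leq\Lambda(f^*\omega_Z+e^{-t}\omega_X).
\end{equation}
Moreover,
\begin{equation}\label{e:tos2}
\omega_t\to f^*\omega_\can\quad\text{as currents on }X\setminus S,\text{ as }t\to\infty.
\end{equation}

\subsection{Smooth collapsing}

The first result is \cite[Theorem A]{HT3}, together with its a priori form.

\begin{mtheorem}\label{thmA}
As $t\to\infty$, we have $\omega_t\to f^*\omega_\can$ in $C^\infty_{\rm loc}(X\setminus S)$. Moreover, let $K$ be a compact subset of an open set $\Omega\subset Z\setminus f(S)$, and suppose that \eqref{e:tos1} holds on $f^{-1}(\Omega)$. Then
\[
\|\omega_t\|_{C^k(f^{-1}(K),\,\omega_X)}\leq C\quad\text{for all }t\geq0,
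\]
where $C$ depends only on $k,K,\Omega,\Lambda$ and the fixed data $f,\omega_X,\omega_Z$.
\end{mtheorem}

\subsection{Previous work}

Gluing constructions give Theorem \ref{thmA} for elliptic $K3$ surfaces \cite{GW,CVZ} and for Lefschetz $K3$ fibrations of threefolds \cite{Li}. Fibrations without singular fibers can be treated by Fine's adiabatic method \cite{Fi}, and flat fibers by passing to a cover \cite{GTZ,HT1,TZ}. For general fibers, convergence was proved in $C^0$ in \cite{TWY} and in $C^\alpha$ in \cite{HT2}, which also settles the isotrivial case. The only proof of the full statement known to us is the one in \cite{HT3}; see the survey \cite{To2}. That method has since been carried over to the K\"ahler-Ricci flow \cite{HLT}, with further applications in \cite{Ko}.

We use none of these results, but several of our ideas have precedents. Separating the potential from its fiberwise mean is common to \cite{To,TWY,HT3}, and solving for the difference order by order is familiar from adiabatic limits \cite{Fi}. The estimates at the scale of the fibers in Lemma \ref{l:local} are well known \cite{TZ,HT2}. Subharmonicity of the lengths of the forms $f^*dz^\mu$ is central to Hein's Liouville theorem on $\C^m\times Y$ \cite{He}, and is related to the trace estimates of \cite{TWY}. The closest precedent for Proposition \ref{p:start} is the proof of that Liouville theorem by Li, Li and Zhang \cite{LLZ}. They observed that the Gram determinant of these forms is a fiberwise volume ratio and therefore has a known fiberwise mean. We turn this observation into a local estimate with a rate.

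\subsection{Smooth asymptotics}

We write $\un v$ for the fiberwise mean of a function $v$ with respect to $\omega_F^n$, and $\Delta_F$ for the fiberwise Laplacian $v\mapsto{\rm tr}_{\omega_F|_{X_z}}\ddbar(v|_{X_z})$. The fiberwise Green operator $\G$ is defined by
\[
\Delta_F\G v=v-\un v,\qquad \un{\G v}=0.
\]
Theorem \ref{shortexp} below gives, for every $N$, an expansion
\[
\omega_t=f^*\beta_t+e^{-t}\omega_F+\sum_{j=1}^N e^{-(j+1)t}\,\ddbar\phi_j+O(e^{-(N+2)t})
\]
in every $C^k$ norm. Here $\beta_t$ is a smoothly bounded K\"ahler metric on the base, and $\phi_j$ is computed recursively from finitely many derivatives of $\beta_t$. Remark \ref{r:compare} compares this with the expansion in \cite[Theorem 4.1]{HT3}.

To describe the first correction, take local coordinates $z^\mu$ on $Z\setminus f(S)$. Let $A_\mu$ be the fiberwise harmonic representative of the Kodaira-Spencer class of $\de/\de z^\mu$, and let $\langle\cdot,\cdot\rangle$ be the pointwise Hermitian product defined by $\omega_F|_{X_z}$.

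\begin{mtheorem}\label{thmB}
On $X\setminus S$ we have
\[
\omega_t=f^*\omega_\can+e^{-t}\omega_F+e^{-2t}\,\ddbar\,\G^2\bigl(g_\can^{\mu\bar\nu}\langle A_\mu,A_\nu\rangle\bigr)+f^*{\rm error}_1+{\rm error}_2.
\]
Both error terms are $\ddbar$-exact, and both ${\rm error}_1$ and $e^{2t}\,{\rm error}_2$ tend to zero in $C^\infty_{\rm loc}$.
\end{mtheorem}

This is \cite[Theorem B]{HT3} with stronger error bounds: there, two derivatives are controlled, and the bound $o(e^{-2t})$ is obtained only for the purely vertical components. Our $e^{-2t}$ term has the opposite sign to the one printed in the arXiv version of \cite{HT3}. The sign is determined by Schumacher's identity, which we rederive in \eqref{e:schu}.

\subsection{Overview of the proofs}

Put $\ve=e^{-t/2}$ and write $\omega_t=f^*\beta+\ve^2(\omega_F+\ddbar u)$ with $\un u=0$. Classical theory on regions of diameter $\ve$ bounds all derivatives of $\beta$ and $u$, at a cost of $\ve^{-1}$ for each derivative along the base. The task is to remove this cost.

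A subsolution with fiberwise mean zero cannot stay close to its supremum on a whole fiber. By the weak Harnack inequality, the supremum must therefore drop by a fixed factor whenever the base shrinks by $2\ve$. After about $\ve^{-1}$ steps, only the contribution of the right-hand side is left. Applied to the subharmonic function $|f^*(dz^1\wedge\dots\wedge dz^m)|^2$ minus its mean, this shows that $u$ has size $\ve^2$.

The Monge-Amp\`ere equation now splits into a Monge-Amp\`ere equation for $\beta$ on the base and a linear equation for $u$, coupled by an error of size $\ve^2$. Such an error can absorb the cost of more than one base derivative. Thus the first equation gains a derivative for $\beta$, the principle above then gains a derivative for $u$, and we repeat.

In \cite{HT3}, the induction runs in H\"older norms of the collapsing metrics. The terms of the expansion are unbounded in these norms, so they have to be found and subtracted along the way. In our norms they are harmless, and they play no role until the estimates are complete.

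\subsection{Organization of the paper}

Section \ref{s:norms} sets up the local problem and collects the classical estimates. Section \ref{s:decay} proves the decay principle and the initial bound for $u$. Section \ref{s:exp} contains the induction and the expansion, from which Theorems \ref{thmA} and \ref{thmB} are deduced in Section \ref{s:main}.

\section{Stretched norms and interpolation inequalities}\label{s:norms}

\subsection{The local setting}\label{s:local}

Let $B_r\subset\C^m$ be the ball of radius $r$ about the origin, and $B=B_1$. Until the end of Section \ref{s:exp}, the \emph{background data} consist of:
\begin{itemize}
\item a proper holomorphic submersion $f:U\to B$ with connected $n$-dimensional fibers $X_z$;
\item K\"ahler forms $\omega_X$ on $U$ and $\omega_\can$ on $B$;
\item a closed real $(1,1)$-form $\omega_F$ on $U$ which is positive on the fibers.
\end{itemize}
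We put $U_r=f^{-1}(B_r)$ and omit $f^*$ from the notation. Real $(1,1)$-forms are written as $i\gamma_{A\bar B}\,dx^A\wedge d\bar x^B$, and $\Delta_\omega={\rm tr}_\omega\ddbar$.

Fix $\Lambda\geq1$. A \emph{solution} is a Ricci-flat K\"ahler metric $\omega=\omega_\can+\ve^2\omega_F+\ddbar\psi$ on $U$, with $0<\ve\leq1$ and $\psi$ smooth, such that
\begin{gather}
\omega^{m+n}=c\binom{m+n}{n}\ve^{2n}\,\omega_\can^m\wedge\omega_F^n\quad\text{for some constant }c,\label{e:ma}\\
\Lambda^{-1}(\omega_{\C^m}+\ve^2\omega_X)\leq\omega\leq\Lambda(\omega_{\C^m}+\ve^2\omega_X).\label{e:eq}
\end{gather}
A constant is \emph{uniform} if it depends only on the background data, on $\Lambda$, and on parameters such as $r,k,\delta$ that appear in the estimate at hand. Each estimate over $B_r$ is asserted for all solutions with $\ve\leq\ve_0$, where $\ve_0>0$ and all constants $C$ are uniform. For example, evaluating \eqref{e:ma} and \eqref{e:eq} at one point gives $C^{-1}\leq c\leq C$.

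We decompose each solution as
\begin{equation}\label{e:dec}
\omega=\beta+\ve^2(\omega_F+\ddbar u),\qquad \beta=\omega_\can+\ddbar\un\psi,\qquad u=\ve^{-2}(\psi-\un\psi).
\end{equation}
Thus $\beta$ is a closed $(1,1)$-form on $B$, and $\un u=0$.

The $\omega_F$-orthogonal complement of the vertical tangent bundle is a complex horizontal distribution. If $W$ is a horizontal vector field, then $\iota_W\omega_F$ restricts to zero on each fiber, and hence so does the Lie derivative $d\iota_W\omega_F$. Parallel transport along rays from the origin therefore gives a diffeomorphism $U\cong B\times Y$ over $B$ under which $\omega_F|_{X_z}$ is independent of $z$. We use this identification throughout. Fiberwise means are then taken against a fixed probability measure $\Upsilon$ on $Y$, so they commute with derivatives in $z$. The symbol $\de_z^j$ stands for any real partial derivative of order $j$ in $z$.

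Let $W_\mu$ be the horizontal lift of $\de_\mu=\de/\de z^\mu$. It has type $(1,0)$, and $W_\mu-\de_\mu$ is vertical. We put
\[
\cS_{\mu\bar\nu}=-i\,\omega_F(W_\mu,\overline{W}_\nu),\qquad u_{\mu\bar\nu}=\de\db u(W_\mu,\overline{W}_\nu),
\]
so that
\begin{equation}\label{e:hor}
-i\,\omega(W_\mu,\overline{W}_\nu)=\beta_{\mu\bar\nu}+\ve^2(\cS_{\mu\bar\nu}+u_{\mu\bar\nu}).
\end{equation}

\subsection{Stretched derivatives}

Fix finitely many real vector fields on $Y$ which span every tangent space. A \emph{stretched derivative} of order $k\geq0$ is a composition of $k$ operators, each of which is either one of these vector fields or of the form $\ve\de_z$. For $z_0\in B$, the substitution $z=z_0+\ve\zeta$ turns stretched derivatives into ordinary derivatives on the fixed \emph{cylinders}
\[
\cC_a=\{|\zeta|<a\}\times Y\qquad(a=1,2),
\]
which we say are centered at $z_0$.

\begin{definition}
Let $v$ be a smooth function associated with each solution, and let $s\in\mathbb{R}$. We write $v\prec\ve^s$ if for every $r<1$, every $\delta>0$ and every stretched derivative $T$,
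\[
\sup_{U_r}|Tv|\leq C\ve^{s-\delta}.
\]
We call $v$ \emph{tame} if $v\prec\ve^s$ for some $s$. For a form on $B$, the notation refers to its coefficients.
\end{definition}

Fixed smooth functions are $\prec1$. If $v\prec\ve^s$ and $v'\prec\ve^{s'}$, then
\begin{equation}\label{e:rules}
vv'\prec\ve^{s+s'},\qquad Tv\prec\ve^s,\qquad \de_zv\prec\ve^{s-1},\qquad \un v\prec\ve^s,\qquad \G v\prec\ve^s.
\end{equation}
Only the last rule needs comment. The function $\de_z^j\G v$ has fiberwise mean zero, and
\[
\Delta_F\de_z^j\G v=\de_z^j(v-\un v)+[\Delta_F,\de_z^j]\G v,
\]
where the commutator contains fewer than $j$ derivatives in $z$. Elliptic estimates on the fibers and induction on $j$ give
\begin{equation}\label{e:green}
\|\de_z^j\G v\|_{C^l(X_z)}\leq C\sum_{j'\leq j}\|\de_z^{j'}v\|_{C^{l+2j}(X_z)}\qquad(z\in B_r).
\end{equation}
Multiplying by $\ve^j$ proves the rule.

\subsection{An interpolation inequality}

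The loss of $\ve^{-\delta}$ is built into the definition so that a bound on the size of a function extends automatically to its stretched derivatives.

\begin{lemma}\label{l:interp}
Suppose that $v$ is tame, and that $\sup_{B_r}\un{|v|}\leq C\ve^{s-\delta}$ for all $r<1$ and $\delta>0$. Then $v\prec\ve^s$.
\end{lemma}

\begin{proof}
Say $v\prec\ve^{s'}$. For $l>k$ and $\vartheta=\frac{k+2m+2n}{l+2m+2n}$, the Gagliardo-Nirenberg inequality \cite{Ni} on a cylinder centered at a point of $B_r$ gives
\[
\|v\|_{C^k(\cC_1)}\leq C\|v\|_{L^1(\cC_1)}^{1-\vartheta}\|v\|_{C^l(\cC_1)}^{\vartheta}\leq C\ve^{(1-\vartheta)s+\vartheta s'-\delta}.
\]
Taking $l$ large makes $\vartheta$ as small as we like.
\end{proof}

\subsection{Local Schauder estimates}

The following Euclidean estimate will be used both on small balls in $U$ and on the base.

\begin{proposition}\label{p:EK}
Let $k\geq1$ and $r<1$. Let $\gamma$ be a K\"ahler form on the unit ball of $\C^d$ with $K^{-1}\omega_{\C^d}\leq\gamma\leq K\omega_{\C^d}$ and $\|\det\gamma\|_{C^{k,1/2}}\leq K$. Then $\|\gamma\|_{C^{k,1/2}(B_r)}\leq C(d,k,r,K)$.
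\end{proposition}

\begin{proof}
The Poincar\'e lemma gives a bounded real $1$-form $\xi$ with $d\xi=\gamma$. By H\"ormander's theorem we can solve $\db h=\xi^{0,1}$ with $\|h\|_{L^2}\leq C$. Then $p=2\,{\rm Im}\,h$ is a smooth potential for $\gamma$. It is bounded in $L^2$ and has bounded Laplacian, so it is bounded on smaller balls.

The Evans-Krylov estimate for the complex Monge-Amp\`ere equation, in the form given in \cite{Wa,TWWY}, bounds an interior $C^{2,\alpha}$ norm of $p$, for some $\alpha>0$, in terms of $\sup|p|$, $\sup\Delta p$ and the $C^{1/2}$ norm of $\log\det\gamma$. For any real coordinate derivative $\de$ we have $\Delta_\gamma(\de p)=\de\log\det\gamma$. Repeated use of the Schauder estimates for this equation bounds $p$ in $C^{k+2,1/2}(B_r)$.
\end{proof}

In holomorphic coordinates $(z^\mu,w^a)$ on $U$, let $h_{A\bar B}$ be the coefficients of $\omega_F$, and let $(h_{a\bar b})$ be their vertical block. Then \eqref{e:ma} reads
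\begin{equation}\label{e:det}
\det g=c\,\ve^{2n}\det g_\can\,\det(h_{a\bar b}),
\end{equation}
where $g$ and $g_\can$ are the coefficient matrices of $\omega$ and $\omega_\can$.

\begin{lemma}\label{l:local}
On the cylinders $\cC_2$ centered at points of $B_r$, the metric $\ve^{-2}\omega$ is uniformly equivalent to a fixed product metric and is uniformly bounded in every $C^k$. Moreover, $u\prec1$ and $\beta\prec1$.
\end{lemma}

\begin{proof}
Cover a neighborhood of $\overline{U_r}$ by finitely many charts $(z,w)$. In the holomorphic coordinates $(\zeta,w)$, the metric $\ve^{-2}\omega$ is uniformly equivalent to the Euclidean one by \eqref{e:eq}. By \eqref{e:det}, its determinant is $c$ times a fixed positive smooth function of $(z_0+\ve\zeta,w)$. So Proposition \ref{p:EK}, on balls of a fixed radius, bounds all of its derivatives. The coordinate change $(\zeta,w)\mapsto(\zeta,y(z_0+\ve\zeta,w))$ to the cylinder has uniformly bounded derivatives, as does its inverse. This proves the first statement.

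On each fiber we have $\ve^{-2}\omega=\omega_F+\ddbar u$. Taking the trace gives $\Delta_Fu\prec1$, so $u=\G\Delta_Fu\prec1$. In particular, $\ve^2u_{\mu\bar\nu}\prec1$. The vector fields $\ve W_\mu$ are bounded in every $C^k(\cC_2)$, so the left-hand side of \eqref{e:hor} is $\prec1$ as well. Hence $\beta\prec1$.
\end{proof}

\section{Decay of fiberwise oscillations}\label{s:decay}

\subsection{From mean zero to decay}

Let $\cL$ be a real second-order operator without zeroth-order term, which may depend on the solution. We call $\cL$ \emph{admissible} if, for each $r<1$, it is uniformly elliptic with uniformly $C^1$ bounded coefficients on the cylinders $\cC_2$ centered at points of $B_r$. For example, $\ve^2\Delta_\omega$ is admissible by Lemma \ref{l:local}.

For an admissible operator there is a uniform $K>1$ with the following property. If $w\geq0$ and $\cL w\leq\kappa$ on such a cylinder $\cC_2$, where $\kappa\geq0$ is a constant, then
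\begin{equation}\label{e:harnack}
\frac{1}{|\cC_1|}\int_{\cC_1}w\leq K\Bigl(\inf_{\cC_1}w+\kappa\Bigr).
\end{equation}
Here the measure is $d\zeta\otimes\Upsilon$. On small coordinate balls, this is the weak Harnack inequality \cite[Theorem 8.18]{GT} with exponent $p=1$. It passes to $\cC_1$ along finite chains of overlapping balls, because $\overline{\cC_1}$ is compact and connected.

\begin{proposition}\label{p:decay}
Let $\cL$ be admissible, and let $v$ be real and tame with $\un v=0$. Suppose that $\cL v\geq-C\ve^{s-\delta}$ on $U_r$ for all $r<1$ and $\delta>0$. Then $v\prec\ve^s$.
\end{proposition}

\begin{proof}
Fix $r<r'<1$ and $\delta>0$, and choose $\kappa=C\ve^{s-\delta}$ with $\cL v\geq-\kappa$ on $U_{r'}$. Put $M(\rho)=\sup_{U_\rho}v$, which is nonnegative because $\un v=0$.

Let $r\leq\rho\leq r'-2\ve$ and $z_0\in B_\rho$. On the cylinder $\cC_2$ centered at $z_0$, the function $w=M(\rho+2\ve)-v$ is nonnegative and satisfies $\cL w\leq\kappa$. Since $\un v=0$, its average over $\cC_1$ is exactly $M(\rho+2\ve)$. Thus \eqref{e:harnack} gives
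\[
M(\rho+2\ve)\leq K\bigl(M(\rho+2\ve)-v(z_0,y)+\kappa\bigr)\quad\text{for all }y\in Y.
\]
Taking the supremum over $z_0$ and $y$, we obtain
\[
M(\rho)\leq(1-K^{-1})M(\rho+2\ve)+\kappa.
\]
We iterate this inequality $\ell=\lfloor(r'-r)/(2\ve)\rfloor$ times, starting from $\rho=r$, and get
\[
M(r)\leq K\kappa+(1-K^{-1})^\ell M(r').
\]
Since $v$ is tame, the last term is smaller than every power of $\ve$. Hence $M(r)\leq C\ve^{s-\delta}$.

Using $\un v=0$ once more, we have $\un{|v|}=2\,\un{\max(v,0)}\leq2M(r)$ on $B_r$. Lemma \ref{l:interp} finishes the proof.
\end{proof}

\subsection{The fiberwise volume ratio}

\begin{proposition}\label{p:start}
We have $u\prec\ve^2$. Moreover, $C^{-1}\omega_{\C^m}\leq\beta\leq C\omega_{\C^m}$ on each $B_r$ with $r<1$.
\end{proposition}

\begin{proof}
On each fiber put $\theta=\ve^{-2}\omega|_{X_z}=(\omega_F+\ddbar u)|_{X_z}$ and $J=\theta^n/\omega_F^n$. Then $J\prec1$ by Lemma \ref{l:local}, and $\un J=1$ by Stokes' theorem.

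Consider the holomorphic $m$-form $\Theta=dz^1\wedge\dots\wedge dz^m$ on $U$. Its squared norm is the $m\times m$ minor of $g^{-1}$ corresponding to the base coordinates. By Jacobi's formula for complementary minors and \eqref{e:det},
\[
|\Theta|_\omega^2=\frac{\det(g_{a\bar b})}{\det g}=\frac{J}{c\det g_\can}.
\]
Since $\omega$ is Ricci-flat, the Bochner formula gives $\Delta_\omega|\Theta|^2_\omega=|\nabla\Theta|_\omega^2\geq0$. The function $1/\det g_\can$ is fixed and comes from the base, so its $\omega$-Laplacian is bounded on $U_r$ by \eqref{e:eq}. Therefore $v=(J-1)/\det g_\can$ satisfies
\[
v\prec1,\qquad\un v=0,\qquad\ve^2\Delta_\omega v\geq-C\ve^2\ \text{ on }U_r.
\]
Proposition \ref{p:decay} shows that $v\prec\ve^2$, that is, $J-1\prec\ve^2$.

Next we use the integration by parts from Calabi's uniqueness proof \cite{Ca}. On each fiber over $B_r$,
\[
\int_{X_z}u(1-J)\,\omega_F^n=\sum_{l=0}^{n-1}\int_{X_z}i\de u\wedge\db u\wedge\theta^l\wedge\omega_F^{n-1-l}\geq C^{-1}\int_{X_z}u^2\,\omega_F^n.
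\]
For the inequality we dropped the nonnegative terms with $l\geq1$ and applied the Poincar\'e inequality, using $\un u=0$. Hence $\|u\|_{L^2(X_z)}\leq C\sup_{X_z}|J-1|$. Since $u$ is tame, Lemma \ref{l:interp} gives $u\prec\ve^2$.

It follows that $\ve^2(\cS_{\mu\bar\nu}+u_{\mu\bar\nu})\prec\ve^2$. By \eqref{e:eq}, the matrix on the left of \eqref{e:hor} is uniformly equivalent to the identity over $B_r$. So the same holds for $\beta$ once $\ve$ is small.
\end{proof}

\section{The asymptotic expansion theorem}\label{s:exp}

\subsection{Statement of the asymptotic expansion}

We remain in the setting of Section \ref{s:local}. Let $\mathcal{A}$ be the set of finite sums $\sum_pP_pG_p$, where each $G_p$ is a fixed smooth function on $U$ and each $P_p$ is a fixed polynomial in the entries $\beta^{\mu\bar\nu}$ of $\beta^{-1}$ and their derivatives. An element of $\mathcal{A}$ depends on the solution only through $\beta$.

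\begin{theorem}\label{shortexp}
There are $\phi_1,\phi_2,\ldots\in\mathcal{A}$, with $\un{\phi_j}=0$ and $\phi_1=-\beta^{\mu\bar\nu}\G\cS_{\mu\bar\nu}$, such that the following holds. For all $r<1$ and $k,N\geq0$, there are uniform constants $C,\ve_0>0$ such that every solution with $\ve\leq\ve_0$ satisfies
\begin{gather}
\beta\geq C^{-1}\omega_{\C^m}\ \text{ on }B_r,\qquad\|\beta\|_{C^k(B_r)}\leq C,\label{e:main1}\\
\Bigl\|u-\sum_{j=1}^N\ve^{2j}\phi_j\Bigr\|_{C^k(U_r)}\leq C\ve^{2N+2}.\label{e:main2}
\end{gather}
The norms are those of fixed metrics. Consequently,
\begin{equation}\label{e:main3}
\omega=\beta+\ve^2\omega_F+\sum_{j=1}^N\ve^{2j+2}\,\ddbar\phi_j+\eta_N,\qquad\|\eta_N\|_{C^k(U_r)}\leq C\ve^{2N+4}.
\end{equation}
If, along a sequence of solutions with $\ve\to0$, we have $\omega\to\omega_\can$ as currents, then $\beta\to\omega_\can$ in $C^\infty_{\rm loc}(B)$.
\end{theorem}

\begin{rk}\label{r:compare}
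Let us compare this with \cite[Theorem 4.1]{HT3}, whose remainders are measured in a collapsing metric equivalent to $\omega_\ve=\omega_{\C^m}+\ve^2\omega_X$. Given $j\geq0$ and $0<\alpha<1$, take $N=\lfloor j/2\rfloor$, and let $\nabla$ be any connection independent of $\ve$. Since $\omega_\ve\geq\ve^2\omega_X$, estimate \eqref{e:main3} gives
\[
|\nabla^l\eta_N|_{\omega_\ve}\leq C\ve^{j+1-l}\quad(l\geq0),\qquad[\nabla^j\eta_N]_{C^\alpha(\omega_\ve)}\leq C\ve^{1-\alpha}.
\]
The corresponding bounds in \cite{HT3} are $C\ve^{j+\alpha-l}$ for $l\leq j$, and $C$.

Our term $\ve^{2l+2}\ddbar\phi_l$ plays the role of their $\gamma_{t,2l,k}$, and no terms of odd order occur. Its coefficient functions on the base are $O(\ve^{2l+2})$ in every $C^k$, which improves on all the bounds for their coefficients $A_{t,2l,p,k}$. The individual terms are normalized differently. In \cite{HT3} they are built from orthonormalized obstruction functions and approximate Green operators, and we neither need nor reproduce that construction.
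\end{rk}

\subsection{Splitting the Monge-Amp\`ere equation}

Let $e_1,\dots,e_n$ be a local vertical $(1,0)$-frame which is unitary for $\omega_F$. By \eqref{e:dec}, the matrix of $\ve^{-2}\omega$ in the frame $(\ve W_\mu,e_a)$ is
\begin{equation}\label{e:matrix}
\begin{pmatrix}\beta_{\mu\bar\nu}&0\\0&\delta_{ab}\end{pmatrix}
+\begin{pmatrix}\ve^2(\cS_{\mu\bar\nu}+u_{\mu\bar\nu})&\ve u_{\mu\bar b}\\ \ve u_{a\bar\nu}&u_{a\bar b}\end{pmatrix},
\end{equation}
where subscripts on $u$ denote components of $\de\db u$ in the frame $(W_\mu,e_a)$. By \eqref{e:ma}, this matrix has determinant $c\det g_\can$. We divide by $\det\beta$, as Proposition \ref{p:start} allows, and expand:
\begin{equation}\label{e:expand}
\frac{c\det g_\can}{\det\beta}=1+\Delta_Fu+\ve^2\beta^{\mu\bar\nu}(\cS_{\mu\bar\nu}+u_{\mu\bar\nu})+E.
\end{equation}
Here $E$ is a polynomial in the $\beta^{\mu\bar\nu}$ and the entries of the second matrix in \eqref{e:matrix}, and each of its monomials is at least quadratic in those entries.

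Let $Du$ denote the list of stretched derivatives of $u$ of order at most two. For $(1,0)$-vector fields $V,V'$ we have
\[
\de\db u(V,\overline{V'})=V\overline{V'}u-[V,\overline{V'}]^{0,1}u.
\]
So $u_{a\bar b}$, $\ve u_{\mu\bar b}$, $\ve u_{a\bar\nu}$ and $\ve^2u_{\mu\bar\nu}$ are linear in $Du$, with coefficients that are polynomials in $\ve$ over the fixed smooth functions. Since $W_\mu-\de_\mu$ is vertical, $\ve^2(u_{\mu\bar\nu}-\de_\mu\de_{\bar\nu}u)$ is $\ve$ times an expression of the same kind. Thus \eqref{e:expand} takes the form
\[
\frac{c\det g_\can}{\det\beta}=1+Lu+R,\qquad L=\Delta_F+\ve^2\beta^{\mu\bar\nu}\de_\mu\de_{\bar\nu}.
\]
Here, after patching with a partition of unity, \emph{$R$ is a polynomial in $\ve$, $Du$ and the $\beta^{\mu\bar\nu}$ with fixed smooth coefficients, and each of its monomials has degree at least two in $(\ve,Du)$.}

Since $\un u=0$, we have $\un{Lu}=0$. Separating the fiberwise mean gives the system
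\begin{align}
\det\beta&=\frac{c\det g_\can}{1+\un R},\label{e:base}\\
Lu&=\un R-R.\label{e:fiber}
\end{align}

\begin{lemma}\label{l:R}
If $\de_z^j\beta\prec1$ and $\de_z^ju\prec\ve$ for all $j\leq k$, then $\de_z^jR\prec\ve^2$ for all $j\leq k$.
\end{lemma}

\begin{proof}
By Proposition \ref{p:start}, $\beta^{-1}$ is bounded. Its derivatives are polynomials in $\beta^{-1}$ and the derivatives of $\beta$, so $\de_z^j\beta^{\mu\bar\nu}\prec1$ for $j\leq k$. Also $\de_z^jDu=D\de_z^ju\prec\ve$ for $j\leq k$. After applying the Leibniz rule to a monomial of $R$, every term therefore has at least two factors $\prec\ve$, and its other factors are $\prec1$.
\end{proof}

\subsection{Estimates of all orders}

\begin{proposition}\label{p:induct}
For every $k\geq0$,
\begin{equation}\label{e:Hk}
\de_z^j\beta\prec1\quad\text{and}\quad\de_z^ju\prec\ve^2\qquad\text{for all }j\leq k.
\end{equation}
Moreover, $\|\beta\|_{C^k(B_r)}\leq C$ for all $k\geq 0$ and $r<1$.
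\end{proposition}

\begin{proof}
For $k=0$, \eqref{e:Hk} follows from Lemma \ref{l:local} and Proposition \ref{p:start}. Assume that it holds for some $k$.

\medskip\noindent\emph{Step 1: one more derivative of $\beta$.}
By Lemma \ref{l:R} and \eqref{e:rules}, we have
\[
\de_z^j\un R\prec\ve^2\ \ (j\leq k),\qquad\de_z^{k+1}\un R\prec\ve,\qquad\de_z^{k+2}\un R\prec1.
\]
Taking $\delta=\frac12$, we get $\|\un R\|_{C^{k+1}(B_r)}\leq C\ve^{1/2}$ and $\|\un R\|_{C^{k+2}(B_r)}\leq C\ve^{-1/2}$. By interpolation, $\un R$ is bounded in $C^{k+1,1/2}(B_r)$. Also $|\un R|\leq\frac12$ for small $\ve$. So \eqref{e:base} bounds $\det\beta$ in $C^{k+1,1/2}(B_r)$, for every $r<1$.

The form $\beta$ is closed and, by Proposition \ref{p:start}, uniformly equivalent to $\omega_{\C^m}$ on $B_r$. Proposition \ref{p:EK} therefore yields
\begin{equation}\label{e:beta}
\|\beta\|_{C^{k+1,1/2}(B_r)}\leq C\quad\text{for every }r<1.
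\end{equation}
In particular, $L$ is admissible. Since $\de_z^{k+1}\beta$ is tame, \eqref{e:beta} and Lemma \ref{l:interp} also give $\de_z^{k+1}\beta\prec1$.

\medskip\noindent\emph{Step 2: one more derivative of $u$.}
Let $v=\de_z^{k+1}u$. Then $\un v=0$, and $v\prec\ve$ by \eqref{e:Hk} and \eqref{e:rules}. Differentiating \eqref{e:fiber}, we obtain
\[
Lv=\de_z^{k+1}(\un R-R)+[L,\de_z^{k+1}]u.
\]
By Step 1 and the bound $v\prec\ve$, Lemma \ref{l:R} applies with $k+1$ in place of $k$. So the first term on the right is $\prec\ve^2$.

The operator $L$ is a linear combination of stretched derivatives of order at most two, whose coefficients are fixed smooth functions or constant multiples of the $\beta^{\mu\bar\nu}$. Hence the commutator is a sum of products of a $z$-derivative of order at most $k+1$ of such a coefficient with an entry of $D\de_z^ju$, where $j\leq k$. The first factor is $\prec1$ by Step 1, and the second is $\prec\ve^2$ by \eqref{e:Hk}.

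Thus $Lv\prec\ve^2$, and Proposition \ref{p:decay} gives $v\prec\ve^2$. This proves \eqref{e:Hk} for $k+1$. The last assertion of the proposition follows from \eqref{e:beta}.
\end{proof}

At this point we know that $\beta$ is bounded in every $C^k$, and, taking $\delta=1$ in \eqref{e:Hk}, that
\begin{equation}\label{e:crude}
\|u\|_{C^k(U_r)}\leq C\ve\quad\text{for all }k.
\end{equation}
By \eqref{e:dec}, this already bounds $\omega$ in every $C^k(U_r)$.

\subsection{Construction of the expansion}

\begin{proof}[Proof of Theorem \ref{shortexp}]
Propositions \ref{p:start} and \ref{p:induct} give \eqref{e:main1}. Put $\tau=\ve^2$, and write $O(\tau^j)$ for a function whose $C^k(U_r)$ norm is at most $C\tau^j$ for all $k$ and $r<1$. By \eqref{e:green}, the operator $\G$ preserves this class. By \eqref{e:main1}, every element of $\mathcal{A}$ is $O(1)$.

The determinant of \eqref{e:matrix} does not change if we replace the off-diagonal blocks by $\tau u_{\mu\bar b}$ and $u_{a\bar\nu}$. So \eqref{e:expand} can also be written as
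\[
\frac{c\det g_\can}{\det\beta}=1+\Delta_Fu+\tau\beta^{\mu\bar\nu}\cS_{\mu\bar\nu}+Q(u).
\]
Here $Q(u)$ is a polynomial with fixed smooth coefficients in $\tau$, the $\beta^{\mu\bar\nu}$, and the ordinary derivatives of $u$ of order at most two. Each monomial has degree at least two in $\tau$ and these derivatives. Now $\G$ annihilates functions on the base and commutes with multiplication by them. Applying it, we find
\begin{equation}\label{e:fixed}
u=\tau\phi_1-\G Q(u),\qquad\phi_1=-\beta^{\mu\bar\nu}\G\cS_{\mu\bar\nu}.
\end{equation}
By \eqref{e:crude} we have $Q(u)=O(\tau)$, and hence $u=O(\tau)$. This is \eqref{e:main2} for $N=0$.

For $j\geq2$ define recursively
\[
\phi_j=-\G\bigl(\text{coefficient of }\tau^j\text{ in }Q(\tau\phi_1+\dots+\tau^{j-1}\phi_{j-1})\bigr),
\]
where $\beta$ is treated as independent of $\tau$. The set $\mathcal{A}$ is closed under sums, products, fixed differential operators and $\G$. So $\phi_j\in\mathcal{A}$, and $\un{\phi_j}=0$.

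Put $v_N=\sum_{j=1}^N\tau^j\phi_j$, and suppose that $u=v_N+O(\tau^{N+1})$. Both $u$ and $v_N$ are $O(\tau)$, so the degree condition on $Q$ gives
\[
Q(u)=Q(v_N)+O(\tau^{N+2}).
\]
The same condition shows that $Q(v_N)$ is divisible by $\tau^2$, and that its coefficient of $\tau^j$ involves only those $\phi_l$ with $l<j$. Therefore
\[
-\G Q(v_N)=\sum_{j=2}^{N+1}\tau^j\phi_j+O(\tau^{N+2}),
\]
and \eqref{e:fixed} yields $u=v_{N+1}+O(\tau^{N+2})$. This proves \eqref{e:main2} by induction, and \eqref{e:main3} follows from \eqref{e:dec}.

Finally, $\omega-\beta=O(\tau)$. If $\omega\to\omega_\can$ as currents and $\ve\to0$, then every subsequential $C^\infty_{\rm loc}$ limit of $\beta$ must equal $\omega_\can$. By \eqref{e:main1} and the Arzel\`a-Ascoli theorem, $\beta\to\omega_\can$ in $C^\infty_{\rm loc}(B)$.
\end{proof}

\section{Proof of the main theorems}\label{s:main}

We return to the setting of Section \ref{s:setup}, and put $\ve=e^{-t/2}$.

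\begin{proof}[Proof of Theorem \ref{thmA}]
By the $\de\db$-lemma and the definitions of $\omega_\can$ and $\omega_F$, we can write
\[
\omega_t=f^*\omega_\can+\ve^2\omega_F+\ddbar\psi_t\quad\text{on }X\setminus S.
\]
Since $\omega_X$ and $\omega_F|_{X_z}$ are Ricci-flat, the logarithm of the ratio $\omega_X^{m+n}/(f^*\omega_\can^m\wedge\omega_F^n)$ is pluriharmonic on each fiber. The ratio is therefore a function on the base. Integrating over the fibers and using \eqref{e:can}, we see that it is constant. Also, $\omega_t^{m+n}$ is a constant multiple of $\omega_X^{m+n}$, because both metrics are Ricci-flat on the compact manifold $X$. Thus \eqref{e:ma} holds.

Over a coordinate ball $B\Subset Z\setminus f(S)$, estimate \eqref{e:tos1} implies \eqref{e:eq}, after multiplying $\Lambda$ by a fixed constant. So each $\omega_t$ is a solution in the sense of Section \ref{s:local}.

For $\ve\leq\ve_0$, Theorem \ref{shortexp} with $N=0$ gives a uniform bound for $\omega_t$ in $C^k(U_{1/2})$. For $\ve_0\leq\ve\leq1$, the metric $\omega_t$ is uniformly equivalent to $\omega_X$ over $B$, and the same bound follows from \eqref{e:det} and Proposition \ref{p:EK} in fixed charts. Covering $K$ by finitely many balls $B_{1/2}$ with $B\Subset\Omega$ proves the a priori estimate. Together with \eqref{e:tos2} and the Arzel\`a-Ascoli theorem, it gives smooth convergence.
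\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
We work over a coordinate ball as above. By \cite{Sc,BCS}, the harmonic Kodaira-Spencer forms are $A_\mu=\db(W_\mu|_{X_z})$, and
\begin{equation}\label{e:schu}
\Delta_F\cS_{\mu\bar\nu}=-\de_\mu\de_{\bar\nu}\log\det g_\can-\langle A_\mu,A_\nu\rangle.
\end{equation}
We include the computation in order to fix the sign. In holomorphic coordinates $(z,w)$, with $(h^{\bar ba})$ the inverse of $(h_{a\bar b})$, we have
\[
W_\mu=\de_\mu-h_{\mu\bar b}h^{\bar ba}\de_a,\qquad\cS_{\mu\bar\nu}=h_{\mu\bar\nu}-h_{\mu\bar b}h^{\bar ba}h_{a\bar\nu},
\]
where $\de_\mu$ is now taken at fixed $w$. At a given point, an affine change of $w$ makes $h_{a\bar b}=\delta_{ab}$ and $h_{\mu\bar b}=0$. Summing over $a$ and $b$, we then have at that point
\begin{align*}
\Delta_F\cS_{\mu\bar\nu}&=\de_a\de_{\bar a}h_{\mu\bar\nu}-\de_ah_{\mu\bar b}\,\de_{\bar a}h_{b\bar\nu}-\de_{\bar a}h_{\mu\bar b}\,\de_ah_{b\bar\nu},\\
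\de_\mu\de_{\bar\nu}\log\det(h_{a\bar b})&=\de_\mu\de_{\bar\nu}h_{a\bar a}-\de_\mu h_{a\bar b}\,\de_{\bar\nu}h_{b\bar a},\\
\langle A_\mu,A_\nu\rangle&=\de_{\bar a}h_{\mu\bar b}\,\de_ah_{b\bar\nu}.
\end{align*}
Since $d\omega_F=0$, the first line is the second minus the third. Since $\omega_t$ is Ricci-flat, \eqref{e:det} shows that $\log\det(h_{a\bar b})+\log\det g_\can$ is pluriharmonic. This proves \eqref{e:schu}.

The first term on the right of \eqref{e:schu} comes from the base. Applying $\G^2$ gives $\G\cS_{\mu\bar\nu}=-\G^2\langle A_\mu,A_\nu\rangle$, and so
\[
\phi_1=\beta^{\mu\bar\nu}\G^2\langle A_\mu,A_\nu\rangle.
\]
Now \eqref{e:main3} with $N=1$ is the formula of Theorem \ref{thmB}, with
\begin{align*}
{\rm error}_1&=\beta-\omega_\can=\ddbar\un{\psi_t},\\
{\rm error}_2&=\ve^4\,\ddbar\bigl((\beta^{\mu\bar\nu}-g_\can^{\mu\bar\nu})\,\G^2\langle A_\mu,A_\nu\rangle\bigr)+\eta_1.
\end{align*}
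Both forms are independent of the chart and are $\ddbar$-exact. By \eqref{e:tos2} and the last assertion of Theorem \ref{shortexp}, ${\rm error}_1\to0$ in $C^\infty_{\rm loc}$. Finally, \eqref{e:main1} and \eqref{e:main3} give, for large $t$,
\[
\|{\rm error}_2\|_{C^k(U_r)}\leq Ce^{-2t}\bigl(\|{\rm error}_1\|_{C^{k+2}(B_r)}+e^{-t}\bigr)=o(e^{-2t}).\qedhere
\]
\end{proof}

\end{document}
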